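\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A Short Proof of the Normalisation Theorem for Universal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colcombet, Fijalkow, Gawrychowski, and Ohlmann proved that for a positionally
determined, prefix independent objective with a neutral letter, the smallest
separating automata, good-for-small-games automata, and universal graphs have the
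same size, and that one saturated linear graph realises all three.
In the first part we derive this theorem from two short lemmas.
We order vertices by inclusion of their neighbourhoods, which reduces linearity to a
single comparability statement, and we obtain the three models from a single identity.
In the second part we use the same order to show that the neutral letter is not
needed: it is enough that the objective is non-empty.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Separating automata} turn a game of infinite duration into a safety
game. Boja\'nczyk and Czerwi\'nski~\cite{BC18} used them to explain the
quasipolynomial time algorithm for parity games of~\cite{CJKLS17}, and Czerwi\'nski
et al.~\cite{CDFJLP19} proved a quasipolynomial lower bound on their size.

\lead{Universal graphs} are their combinatorial counterpart, due to Colcombet and
Fijalkow~\cite{CF18,CF19}: an automaton has to read the paths of all small winning
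strategies, whereas a universal graph has to receive each of these strategies by a
homomorphism. Good-for-small-games automata form a third model, which allows some
non-determinism.

\lead{The normalisation theorem} of Colcombet, Fijalkow, Gawrychowski, and
Ohlmann~\cite[Theorem~4.1]{CFGO22} says that the three models have the same minimal
size and a common normal form, called a linear graph.
Their proof saturates a graph with edges and studies the relation formed by the edges
carrying the neutral letter. It shows in turn that this relation is reflexive, that it
is total, and that it composes with edges on the left and on the right. It then proves
a determinisation lemma by induction, and deduces universality.
To our knowledge, the other proofs of the structural half for finite
graphs~\cite{CF19,Ohl21,OS26} also go through the relation of neutral edges.

\lead{Neutral letters} are assumed in all these proofs, at least in a weak form.
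Ohlmann~\cite{Ohl23} conjectured that adding one to an objective preserves
positionality, and this is known for $\omega$-regular objectives~\cite{CO26}.
Recently Sun~\cite{Sun26} dispensed with neutral letters in a result on unions of
objectives over infinite arenas, by grouping moves into blocks.

\lead{Our contributions and outline.}
After the definitions in Section~\ref{sec:preliminaries}, the first part of the paper
(Section~\ref{sec:short}) is a complete proof of the normalisation theorem. It uses no
external result, and it differs from the proof of~\cite{CFGO22} in two ways.
\begin{itemize}
\item \textit{The order.} We compare vertices by inclusion of their sets of outgoing
and incoming edges. Reflexivity, transitivity, and both composition rules then hold by
definition. Only comparability has to be proved, and a game with four new edges does so.
\item \textit{The automaton.} We consider the largest vertex at which a path with a
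given label can end. One identity about this vertex gives the deterministic run, the
good-for-small-games strategy, and the homomorphism. No separate determinisation lemma
is needed.
\end{itemize}
Our order does not mention the neutral letter. The second part
(Section~\ref{sec:no_neutral}) takes advantage of this to remove that assumption from
the theorem, a strengthening which we believe is new. The first part does not depend
on it.

\lead{Relation to earlier arguments.}
The outline of the proof is inherited: saturation, the use of a game with a single
vertex for Eve, and the definition of a homomorphism by an extremum over paths all
come from~\cite{CF18,CF19,CFGO22}. The game in Lemma~\ref{lem:comparable} is the
two-element case of Ohlmann's subset game~\cite{Ohl23}, and we claim no novelty for it.
Nested neighbourhoods are classical under the name of Ferrers relations~\cite{Rig51}.
In Section~\ref{sec:no_neutral} we adapt the game of~\cite{CFGO22} so that Eve's moves
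carry ordinary colours, and we copy the graph to avoid loops. Devices of both kinds
appear in~\cite{Sun26}, where they serve to construct positional strategies.

\section{Preliminaries}
\label{sec:preliminaries}

We follow the definitions of~\cite{CFGO22}. Throughout, $C$ is a finite set of colours
and $n \ge 1$.\footnote{Both conventions are implicit in~\cite{CFGO22}. Graphs there
have finitely many edges, while for $n \ge 2$ a universal graph uses every colour.
For $n=0$ the empty graph is universal, while a deterministic automaton needs an initial
state.}

\subsection{Graphs and games}

\subsubsection*{Graphs}
A graph $G=(V,E)$ has a finite set $V$ of vertices and a set
$E \subseteq V \times C \times V$ of edges, and its size is $|V|$.
We write $u \re{c} v$ for the edge $(u,c,v)$, and $G+e$ for $G$ with the edge $e$ added.
Sinks, meaning vertices without outgoing edges, are allowed.
The label of a path is its sequence of colours, and $L(G)$ is the set of labels of
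infinite paths. A homomorphism from $H$ to $G$ is a map $\phi$ on vertices such that
$u \re{c} v$ in $H$ implies $\phi(u) \re{c} \phi(v)$ in $G$.

\subsubsection*{Objectives}
An objective is a set $\Omega \subseteq C^\omega$, and $G$ \emph{satisfies} $\Omega$ if
$L(G) \subseteq \Omega$. We write $\Omega^{|n}$ for the union of the languages $L(H)$
over all graphs $H$ of size at most $n$ satisfying $\Omega$.

\subsubsection*{Games}
A game is a graph whose vertices are divided between Eve and Adam. The owner of the
current vertex moves a token along an edge. Eve wins an infinite play if its label is
in $\Omega$, and a player who cannot move loses. A strategy is positional if its move
depends only on the current vertex. In our games Eve owns one vertex, which is not a
sink, so only infinite plays matter.

\subsection{Assumptions on objectives}
An objective $\Omega$ is
\begin{itemize}
\item \emph{positionally determined} if whenever Eve wins a game from some vertex, she
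wins from that vertex with a positional strategy;
\item \emph{prefix independent} if $uw \in \Omega \iff w \in \Omega$ for all
$u \in C^*$ and $w \in C^\omega$.
\end{itemize}
A colour $0$ is a \emph{neutral letter} if $\Omega$ contains all words ending in
$0^\omega$, and any other word is in $\Omega$ exactly when the word obtained by erasing
its $0$'s is. In particular, two infinite words which agree after erasing the $0$'s are
both in $\Omega$ or both outside.

\subsection{The four models}

\begin{defi}[Separators, automata, and universal graphs]\hfill
\begin{itemize}
\item An \emph{$(n,\Omega)$-separator} is a graph $G$, seen as a non-deterministic
automaton, such that $\Omega^{|n} \subseteq L(G) \subseteq \Omega$.
\item An \emph{$(n,\Omega)$-separating automaton} is a graph with an initial vertex and
at most one edge of each colour leaving each vertex, such that the set $L$ of labels of
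infinite paths from the initial vertex satisfies
$\Omega^{|n} \subseteq L \subseteq \Omega$.
\item A graph is \emph{$(n,\Omega)$-GFSG} (good for small games) if it satisfies
$\Omega$ and there is a partial map $\sigma$ from $C^*$ to its vertices such that
$\sigma(\varepsilon) \re{c_0} \sigma(c_0) \re{c_1} \sigma(c_0c_1) \re{c_2} \cdots$
is a path for every $c_0c_1\dots \in \Omega^{|n}$.
\item A graph is \emph{$(n,\Omega)$-universal} if it satisfies $\Omega$ and receives a
homomorphism from each graph of size at most $n$ satisfying $\Omega$.
\end{itemize}
\end{defi}

We omit $(n,\Omega)$ when no confusion is possible.

\section{Equivalence via domination}
\label{sec:short}

The goal of this section is the following result; the terms saturated and linear are
defined just after it.

\begin{thm}[Normalisation, {\cite[Theorem~4.1]{CFGO22}}]
\label{thm:main}
Let $\Omega$ be positionally determined and prefix independent, with a neutral letter.
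Then $(n,\Omega)$-separators, separating automata, GFSG automata, and universal graphs
have the same minimal size. Moreover, some graph of this size is at once saturated,
linear, universal, and GFSG, and becomes a separating automaton when some of its edges
are removed.
\end{thm}

\subsection{Saturation, domination, and linearity}

\begin{defi}[Saturated graphs]
A graph $G$ is \emph{saturated} if it satisfies $\Omega$ and contains every edge $e$
between its vertices for which $G+e$ satisfies $\Omega$.
\end{defi}

For a vertex $p$, let $\Out(p)=\set{(c,v) : p \re{c} v}$ and
$\In(p)=\set{(u,c) : u \re{c} p}$.

\begin{defi}[Domination and linear graphs]
A vertex $p$ \emph{dominates} a vertex $q$ if
\[
\Out(q) \subseteq \Out(p) \qquad\text{and}\qquad \In(p) \subseteq \In(q).
\]
A graph is \emph{linear} if its vertices can be totally ordered so that $p$ dominates
$q$ whenever $p \ge q$.
\end{defi}

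The two inclusions are exactly the rules which define linear graphs in~\cite{CFGO22}:
\emph{left composition} ($p \ge q \re{c} v$ implies $p \re{c} v$) and
\emph{right composition} ($u \re{c} p \ge q$ implies $u \re{c} q$).
Being defined by inclusions, domination is a preorder in every graph. So a graph is
linear as soon as any two vertices are comparable: sort the vertices by domination,
breaking ties arbitrarily.

\subsection{Saturated graphs are linear}

\begin{lem}
\label{lem:comparable}
Let $\Omega$ be as in Theorem~\ref{thm:main}. Among any two vertices of a saturated
graph $G$, one dominates the other. Hence $G$ is linear.
\end{lem}

\begin{proof}
Let $p \ne q$ be vertices. Give all of $G$ to Adam, and add a vertex $x$ for Eve with
four edges of the neutral colour $0$:
\[
p \;\overset{0}{\rightleftarrows}\; x \;\overset{0}{\rightleftarrows}\; q.
\]
Eve wins from $x$ by moving first to $p$, and afterwards always returning the token to
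the vertex it just came from. Indeed, the label of an infinite play then either ends in
$0^\omega$ or is a word of $L(G)$ with $0$'s inserted.

So she wins from $x$ with a positional strategy, which by symmetry we may take to be
$x \re{0} q$. Let $G'$ be the graph of the game without the edge $x \re{0} p$.
An infinite path of $G'$ either lies in $G$ or has a suffix from $x$, which is a play of
this strategy. Thus $G'$ satisfies $\Omega$.

Suppose that $q \re{c} v$ in $G$, and let $e=(p,c,v)$. Replacing each use of $e$ by
\[
p \re{0} x \re{0} q \re{c} v
\]
turns an infinite path of $G+e$ into one of $G'$, with the same label up to $0$'s.
So $G+e$ satisfies $\Omega$, and $e$ is in $G$ by saturation.
Likewise, if $u \re{c} p$ in $G$, the path $u \re{c} p \re{0} x \re{0} q$ shows that
$(u,c,q)$ is in $G$. Hence $p$ dominates $q$.
\end{proof}

\subsection{Linear separators realise the three models}

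The next lemma applies in particular with $z=0$.

\begin{lem}
\label{lem:models}
Let $\Omega$ be prefix independent and contain $z^\omega$ for some colour $z$.
A linear separator $G$ is GFSG and universal, and becomes a separating automaton when
some of its edges are removed.
\end{lem}

\begin{proof}
Since $z^\omega \in \Omega^{|n}$, the graph $G$ is non-empty. If a finite word $w$
labels a path of $G$, let $r(w)$ be the largest vertex at which such a path ends.
By left composition, the paths labelled $wc$ end exactly at the $c$-successors of
$r(w)$. So whenever $wc$ labels a path,
\begin{equation}
\label{eq:run}
r(wc) \text{ is the largest $c$-successor of } r(w). \tag{$*$}
\end{equation}

\textit{Automata.}
By~\eqref{eq:run}, each $c_0c_1\dots \in L(G)$ labels the path
$r(\varepsilon) \re{c_0} r(c_0) \re{c_1} r(c_0c_1) \re{c_2} \cdots$,
so $G$ is GFSG with $\sigma=r$. This path survives if we keep, for each vertex and
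colour, only the edge to the largest successor. With initial vertex $r(\varepsilon)$, we
obtain a deterministic automaton recognising $L(G)$, which is therefore separating.

\textit{Universality.}
Let $H$ have size at most $n$ and satisfy $\Omega$. Adding a $z$-loop at each sink of
$H$ preserves both properties, so we may assume that $H$ has no sink. Then the label
$w$ of any finite path of $H$ is a prefix of a word in $\Omega^{|n} \subseteq L(G)$, so
$r(w)$ is defined. Let
\[
\phi(v) = \min \set{r(w) : w \text{ labels a possibly empty path of $H$ ending in } v}.
\]
Given $v \re{c} v'$ in $H$, choose $w$ attaining the minimum for $v$. Then
$\phi(v) = r(w) \re{c} r(wc) \ge \phi(v')$, and right composition gives
$\phi(v) \re{c} \phi(v')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Separators exist: take the disjoint union of the finitely many graphs (up to
isomorphism) of size at most $n$ satisfying $\Omega$. Let $k$ be the least size of a
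separator, and let $G$ be a separator of size $k$ with as many edges as possible.
Then $G$ is saturated, so it is linear by Lemma~\ref{lem:comparable}, and it realises
the other three models by Lemma~\ref{lem:models}.

None of these models can have size less than $k$. GFSG automata and universal graphs
are separators by their definitions. The part of a separating automaton reachable from
its initial vertex is also a separator: each of its infinite paths is labelled by a
suffix of an accepted word, and $\Omega$ is prefix independent.
\end{proof}

\section{Objectives without a neutral letter}
\label{sec:no_neutral}

We now strengthen the theorem.

\begin{thm}[Normalisation without a neutral letter]
\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold for every non-empty, positionally
determined, prefix independent objective.
\end{thm}

In this section $\Omega$ is such an objective. The main task is to prove
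Lemma~\ref{lem:comparable} again. We first give a game which adds one of two edges,
provided that neither is a loop. We then get around loops by working in three copies
of the graph.

\subsection{Exchanging edges}

\begin{lem}
\label{lem:exchange}
Let $H$ satisfy $\Omega$, and let $p \re{a} p'$ and $q \re{b} q'$ be edges of $H$ with
$p' \ne q$ and $q' \ne p$. Then $H+(q,a,p')$ or $H+(p,b,q')$ satisfies $\Omega$.
\end{lem}

\begin{proof}
Give all of $H$ to Adam, and add a vertex $x$ for Eve with the edges
\[
x \re{a} p', \qquad x \re{b} q', \qquad\text{and}\qquad
u \re{c} x \ \text{ for all } (u,c) \in \In(p) \cup \In(q).
\]
Eve wins from $x$ as follows. At the start, and after an edge $u \re{c} x$ with
$(u,c) \in \In(p)$, she plays $x \re{a} p'$; otherwise she plays $x \re{b} q'$.
Writing $p$ for $x$ in the first case and $q$ for $x$ in the second turns each play into
a path of $H$.

So she wins from $x$ with a positional strategy, by symmetry $x \re{a} p'$.
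Let $e=(q,a,p')$, and consider an infinite path of $H+e$. If it avoids $e$, its label is
in $\Omega$. Otherwise, by prefix independence, we may assume that it begins with $e$.
Since $p' \ne q$, each later use of $e$ is preceded by an edge $u \re{c} q$ of $H$ other
than $e$. Replacing the source of each use of $e$ by $x$ therefore gives a play of the
positional strategy with the same label, so this label is in $\Omega$.
\end{proof}

\subsection{Three layers}

\begin{lem}
\label{lem:general_linear}
Among any two vertices of a saturated graph $G=(V,E)$, one dominates the other.
Hence $G$ is linear.
\end{lem}

\begin{proof}
Call $V \times \set{i}$ the $i$-th layer of $V \times \set{1,2,3}$. Consider the graphs
on $V \times \set{1,2,3}$ which satisfy $\Omega$, have no edge inside a layer, and
contain $(u,i) \re{c} (v,j)$ for all $(u,c,v) \in E$ and $i \ne j$.
The required edges alone form such a graph, since its paths project to $G$.
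Let $H$ be one with as many edges as possible.

If $p$ and $q$ lie in the same layer of $H$, then one of $\Out(p)$ and $\Out(q)$
contains the other. Otherwise, choose $(a,p') \in \Out(p) \setminus \Out(q)$ and
$(b,q') \in \Out(q) \setminus \Out(p)$. Both $p'$ and $q'$ lie outside the layer of $p$
and $q$, so Lemma~\ref{lem:exchange} adds to $H$ a new edge between different layers,
contradicting the choice of $H$.

Now let $u,v \in V$. Two of the three layers compare the copies of $u$ and $v$ in the
same direction. Up to exchanging $u$ and $v$, there are thus $i \ne j$ such that
$\Out((v,\ell)) \subseteq \Out((u,\ell))$ for $\ell=i$ and for $\ell=j$.
We show that $u$ dominates $v$ in $G$.
\begin{itemize}
\item \textbf{Outgoing edges.}
Let $v \re{c} t$ in $G$. Then $H$ contains $(u,i) \re{c} (t,j)$ and
$(u,j) \re{c} (t,i)$. So each path of $G+(u,c,t)$ lifts to a path of $H$ alternating
between layers $i$ and $j$. By saturation, $u \re{c} t$ in $G$.
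Hence $\Out(v) \subseteq \Out(u)$.

\item \textbf{Incoming edges.}
Let $s \re{c} u$ in $G$, and let $e=(s,c,v)$. In an infinite path of $G+e$, replace the
target of each use of $e$ by $u$. The result is a path of $G$ with the same label:
changing the target turns $e$ into an edge of $G$, and changing the source of an edge of
$G$ from $v$ to $u$ keeps it in $G$, because $\Out(v) \subseteq \Out(u)$.
By saturation, $e$ is in $G$. Hence $\In(u) \subseteq \In(v)$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Consider the game with a single vertex, owned by Eve, and a loop of each colour.
She wins by spelling a word of $\Omega$, so she wins positionally, which means that
$z^\omega \in \Omega$ for some colour $z$. Thus Lemma~\ref{lem:models} applies, and the
proof of Theorem~\ref{thm:main} goes through with Lemma~\ref{lem:general_linear} in
place of Lemma~\ref{lem:comparable}.
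\end{proof}

\begin{rem}
The empty objective has to be excluded. For it, one vertex without edges is a
separator. A universal graph, on the other hand, is acyclic and has a path of length
$n-1$ (if $C \ne \emptyset$), so it has at least $n$ vertices.
\end{rem}

\section{Conclusions}

The normalisation theorem rests on one consequence of positional determinacy: in a
saturated graph, any two vertices are comparable for domination. A neutral letter gives
this in a few lines, and three copies of the graph give it in general. Consequently,
lower bounds on universal graphs carry over to all the automata models considered here,
whether or not the objective has a neutral letter.

Our arguments choose graphs with a maximal number of edges, and so rely on finiteness.
They do not settle the conjecture of~\cite{Ohl23}, and it would be interesting to know
whether Lemma~\ref{lem:general_linear} has an analogue for infinite graphs.

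\end{document}
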